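# Walls and doors: a short proof that metro-line crossing minimization is NP-hard on caterpillars

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fink and Pupyrev proved that metro-line crossing minimization (MLCM) is NP-hard on caterpillars. Their proof is the last of a chain of three reductions to drawing problems. We give one short reduction from satisfiability. It uses one line per clause, two lines per literal occurrence, and one line between consecutive variables. No line is a subpath of another, so the reduction also shows that Proper-MLCM is NP-hard, which Fink and Pupyrev left open. A small change brings the maximum degree down to three.

## 1. Introduction

In MLCM we are given a plane graph and a set $L$ of simple paths in it, called *lines*. We must order the lines along the edges so that they cross as few times as possible. Benkert, Nöllenburg, Uno and Wolff [3] introduced the problem and solved the single-edge case in quadratic time. Fink and Pupyrev settled the complexity of the general problem.

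**Theorem 1** ([5, Theorem 1]). *MLCM is NP-hard on caterpillars, that is, on paths with attached leaves.*

**The previous proof.** The only earlier proof we know has three stages.

1. Masuda, Nakajima, Kashiwabara and Fujisawa [7] proved that crossing minimization is NP-hard for two-page drawings with a fixed vertex order.
2. From this, Bekos, Kaufmann, Potika and Symvonis [2] (see also [1]) derived the NP-hardness of MLCM-P on paths. This is the variant of MLCM in which every line must end in an outermost position.
3. Fink and Pupyrev [5] reduced MLCM-P to MLCM. On every edge they add two crossing bundles of $|L|^2$ lines each, and they show that these bundles push the line ends outward in an optimal layout.

**What is new.** We replace all three stages by one reduction, whose only external ingredient is the NP-hardness of CNF-SAT [4]. It uses no intermediate drawing problem, no bundles of parallel copies, and no rerouting of optimal layouts. It also proves a stronger statement.

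**Theorem 2.** *Given an instance of MLCM and an integer $K$, it is NP-hard to decide whether some feasible layout has at most $K$ crossings. This holds even if the graph is a caterpillar of maximum degree three and no line is a subpath of another.*

The restriction that no line is a subpath of another defines Proper-MLCM. Its complexity is part of the third open problem in [5]. In contrast, the same restriction makes MLCM-P polynomial on caterpillars [5]. The approximation algorithm for MLCM-P in [5] is a separate result and is not treated here.

The idea of a line that runs diagonally across the spine comes from the "red crosses" of [5]. There, bundles of such lines force line ends outward. Here, a single such line selects a true literal in a clause.

## 2. The model

We use the model of [5]. Each edge has two *ports*, one at each end. A *layout* specifies, at every port, an order of the lines that use the edge. Two lines *cross on an edge* if they change sides between its two ports. A crossing inside a vertex is permitted only if it occurs in every layout, and it is then not counted. Layouts that obey this condition are *feasible*. The cost of a feasible layout is its number of crossings on edges.

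Our caterpillars have a horizontal spine from $s$ on the left to $t$ on the right. The leaves of $s$ lie to its left, and those of $t$ lie to its right. Each inner spine vertex has at most one leaf, placed above or below the spine. Each leaf edge carries exactly one line, which continues along the spine. No line terminates at $s$ or $t$.

Write $\ell<\ell'$ at a port of a spine edge if $\ell$ is below $\ell'$ there. For these caterpillars, having no crossing inside a vertex means exactly the following.

- **(R1)** Lines that pass through a vertex along the spine keep their relative order in that vertex.
- **(R2)** Suppose a line turns into an upper (lower) leaf at an inner spine vertex. At its spine port at that vertex, it is above (below) all lines that pass through the vertex along the spine.
- **(R3)** At the spine ports of $s$ and $t$, the lines are ordered as their leaves are.

A line that terminates at a spine vertex may take any position at its terminal port.

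The rules can be satisfied at each vertex separately. So no vertex crossing is unavoidable, and the feasible layouts are exactly those satisfying (R1)–(R3). We will repeatedly use the following consequence of (R1).

> $(\ast)$ Two lines that do not cross have the same relative order at all ports they share.

## 3. Proof of Theorem 1

We reduce from Monotone SAT, in which each clause is either *positive* (no literal is negated) or *negative* (all literals are negated). Its NP-hardness is classical [6] and takes one step to prove. In a CNF formula, replace each literal $\neg x$ by a new variable $x'$, and add the clause $\neg x\vee\neg x'$. A solution of the old formula extends to the new one by setting $x'=\neg x$. A solution of the new formula satisfies the old one, because $x'$ implies $\neg x$.

Let the variables be $x_1,\dots,x_n$. Write the clauses as nonempty index sets $C_1,\dots,C_m\subseteq\{1,\dots,n\}$, **with the positive clauses listed first**. Put $N=\sum_j|C_j|$.

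### 3.1 The construction

The spine is

$$s,\quad u_1,p_1,q_1,v_1,\quad\dots,\quad u_m,p_m,q_m,v_m,\quad t.$$

There are three kinds of lines. Every line end at a leaf gets a new leaf of its own.

- **Walls.** For each clause $C_j$, the line $w_j$ runs from a leaf of $u_j$ to a leaf of $v_j$. If $C_j$ is positive, the first leaf is above the spine and the second is below it. If $C_j$ is negative, the first is below and the second is above.
- **Doors.** For each $i\in C_j$, the line $a_{ij}$ runs from a leaf of $s$ to $q_j$, and the line $b_{ij}$ runs from $p_j$ to a leaf of $t$. These two *door lines* share only the edge $p_jq_j$. Together they form the *door* $(i,j)$.
- **Dividers.** Each of the lines $d_1,\dots,d_{n-1}$ runs from a leaf of $s$ to a leaf of $t$.

For each $i$, let $A_i$ list the lines $a_{ij}$ by decreasing $j$, and let $B_i$ list the lines $b_{ij}$ by increasing $j$. Thus longer lines come first in both lists. Order the leaves from bottom to top as follows:

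$$\text{at }s:\quad A_1,d_1,A_2,\dots,d_{n-1},A_n;\qquad\qquad \text{at }t:\quad B_1,d_1,B_2,\dots,d_{n-1},B_n.$$

Let $T_j$ be the set of lines that pass along the spine through both $u_j$ and $v_j$. It consists of the dividers and one line from each door of every other clause. Set

$$K=\sum_{j=1}^m\bigl(|T_j|+|C_j|-1\bigr)=m(N+n-2).$$

The instance has $m+2N+n-1$ lines and can be built in polynomial time. We show that the formula is satisfiable if and only if some feasible layout has at most $K$ crossings.

The figure shows the idea for a positive clause $C_j=\{1,2\}$. The wall saves a crossing by slipping between the two lines of the door $(2,j)$. Terminals are marked `o` and crossings are marked `X`.

```
       u_j   p_j       q_j    v_j
        \
     w_j \    o------------------------ b_2j
          \________________
 a_2j ------------------o  \
 d_1  ----------------------X----------
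 a_1j ------------------o    \
              o---------------X-------- b_1j
                               \
```

### 3.2 From an assignment to a layout

Take a satisfying assignment. Draw the dividers and door lines horizontally, at distinct heights, in the bottom-to-top order

$$X_1,d_1,X_2,\dots,d_{n-1},X_n,\qquad\text{where}\quad X_i=\begin{cases}A_i,B_i&\text{if $x_i$ is true,}\\ B_i,A_i&\text{if $x_i$ is false.}\end{cases}$$

These lines obey (R1) and (R3), and they do not cross one another.

For each clause $C_j$, choose $i\in C_j$ such that the value of $x_i$ satisfies the clause. Draw $w_j$ from $p_j$ to $q_j$ at a height between $A_i$ and $B_i$. On the edges $u_jp_j$ and $q_jv_j$, connect this piece to the outermost positions on the sides of its two leaves. This obeys (R1) and (R2).

Suppose $C_j$ is positive, so that $A_i$ is below the chosen height and $B_i$ is above it. On $u_jp_j$ the wall crosses the lines above that height, and on $q_jv_j$ it crosses the lines below that height. Hence it crosses each line of $T_j$ once. Among the door lines of $C_j$, it crosses exactly the $a_{hj}$ with $h>i$ and the $b_{hj}$ with $h<i$. This makes $|T_j|+|C_j|-1$ crossings.

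For a negative clause, exchange "above" and "below", and reverse the two inequalities. Different walls share no edge, so the total is $K$.

### 3.3 From a layout to an assignment

Take a feasible layout with at most $K$ crossings. For each $i\in C_j$, rule (R2) gives

$$a_{ij}<w_j\ \text{ at }u_j\qquad\text{and}\qquad w_j<b_{ij}\ \text{ at }v_j\tag{1}$$

if $C_j$ is positive. If $C_j$ is negative, both inequalities are reversed.

**Step 1: we locate $K$ crossings.** By (R2), the wall $w_j$ is above each line of $T_j$ at one of $u_j,v_j$ and below it at the other. So it crosses every line of $T_j$. Mark one crossing for each such pair.

Next, let $h<i$ be consecutive elements of a positive clause $C_j$. By (R3) and (1), each of the four relations in the cycle

$$b_{hj}<d_h<a_{ij}<w_j<b_{hj}\tag{2}$$

holds at some port, namely at $t$, $s$, $u_j$ and $v_j$, respectively. All four lines use the edge $p_jq_j$, and the four relations cannot all hold at one port of this edge. By $(\ast)$, two lines that are consecutive in (2) cross. Mark one such crossing. For a negative clause, do the same with the cycle

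$$a_{hj}<d_h<b_{ij}<w_j<a_{hj}.$$

This marks $|C_j|-1$ further crossings for the clause $C_j$. Each is between a door line of $C_j$ and either $w_j$ or a divider. No door line occurs in two of the cycles, and no door line of $C_j$ belongs to $T_j$. Hence all $K$ marked crossings are distinct, and **the layout has no other crossings**.

Two facts follow. First, no two door lines cross. Second, $w_j$ has at most $|C_j|-1$ crossings with the $|C_j|$ doors of its clause. So every clause $C_j$ has an *open* door, meaning a door $(i,j)$ such that $w_j$ crosses neither $a_{ij}$ nor $b_{ij}$.

**Step 2: the open doors are consistent.** Suppose that doors $(i,j)$ and $(i,k)$ are both open, where $C_j$ is positive and $C_k$ is negative. Then $j<k$, so $a_{ik}$ and $b_{ij}$ both use the edges $p_jq_j$ and $p_kq_k$. The leaf orders give $a_{ik}<a_{ij}$ and $b_{ij}<b_{ik}$. Since no two door lines cross and both doors are open, $(\ast)$ and (1) give

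$$a_{ik}<a_{ij}<w_j<b_{ij}\quad\text{on }p_jq_j,$$

$$b_{ij}<b_{ik}<w_k<a_{ik}\quad\text{on }p_kq_k.$$

Thus the door lines $a_{ik}$ and $b_{ij}$ cross, a contradiction.

Now set $x_i$ to true exactly when it has an open door in a positive clause. Every positive clause has an open door, and its variable is true. Every negative clause has an open door, and its variable is false by Step 2. So the formula is satisfied. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

Every line in the construction uses a leaf that no other line uses. Hence no line is a subpath of another.

Only $s$ and $t$ can have degree greater than three. Let $\ell_1,\dots,\ell_r$ be the lines at $s$, from bottom to top. Replace $s$ by spine vertices $s_1,\dots,s_r$, from left to right, and let $\ell_k$ start at a leaf above $s_k$. Treat $t$ in the left-right mirrored way. The new caterpillar has maximum degree three, and every line still has a leaf of its own.

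For $h<k$, rule (R2) forces $\ell_h<\ell_k$ at the right port of $s_k$. The same holds at the other end of the spine. So every relation prescribed by the old leaf orders still holds at some port. This is all that Section 3.3 uses about those orders.

In the horizontal drawing of Section 3.2, each $\ell_k$ is the topmost line present where it enters the spine, and likewise at the other end. That drawing therefore remains feasible and gains no crossing. Both directions hold with the same $K$. ∎
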